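# Existence and regularity of solutions for mean-field games with a congestion pressure in the dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the mean-field game with a density constraint proposed by F. Santambrogio, in the presence of Brownian noise. In this model, the pressure that enforces the constraint pushes the agents instead of being charged to them as a price. No variational or monotone structure is known for the resulting system, and the existence of solutions was open. We prove that equilibria exist in every dimension, for every terminal time, and for smooth convex Hamiltonians of at most quadratic growth. For a class that contains the original quadratic Hamiltonian, we also prove that every solution has a bounded pressure, a Hölder continuous value function, and a continuous density bounded away from zero, provided the initial density is bounded away from zero.

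## 1. Introduction

The subject of this paper is the second-order mean-field game with a density constraint

$$
\begin{cases}
-u_t-\Delta u+H(x,Du)+Dp\cdot Du=V(x,m),\\
m_t-\Delta m-\operatorname{div}\big(m\,D_\xi H(x,Du)\big)-\operatorname{div}(m\,Dp)=0,\\
0\le m\le 1,\qquad p\ge0,\qquad p\,(1-m)=0,\\
u(x,T)=\Psi(x),\qquad m(x,0)=m_0(x).
\end{cases}\tag{1}
$$

It is posed in $Q=\mathbb T^d\times(0,T)$, where $\mathbb T^d$ is the torus of unit volume. There are three unknowns: the value function $u$, the density $m$, and the pressure $p$. The data $H=H(x,\xi)$, $V$, $\Psi$ and $m_0$ are described in Section 2. No monotonicity is required of $V$. Any positive viscosity can be reduced to $1$ by rescaling time.

The main example is $H=|\xi|^2/2$. All our results apply to it and, more generally, to

$$
H(x,\xi)=\tfrac a2|\xi|^2+a_1(x)\sqrt{1+|\xi|^2}+a_2(x)\cdot\xi ,
$$

where $a\ge0$ is a constant, and $a_1\ge0$ and $a_2$ are smooth.

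**Theorem 1.** *Let Assumptions 1–3 of Section 2 hold. For every $d\ge1$ and $T>0$, system (1) has a weak solution. Every weak solution is a Nash equilibrium of the game (2)–(3) below.*

**Theorem 2.** *Let Assumptions 1–5 hold, and let $(u,m,p)$ be any weak solution of (1). Then $1/m$ is bounded in $Q$. If Assumption 6 also holds, then:*

1. *$p$ is bounded;*
2. *$u$ is Hölder continuous in $\mathbb T^d\times[0,T]$;*
3. *$m$ is continuous in $Q$, and $u$ and $m$ are $C^\infty$ in the open set $\{m<1\}$.*

Mean-field games originate in the works of Lasry and Lions [15] and of Huang, Malhamé and Caines [10]. Santambrogio [24] introduced (1), with a quadratic Hamiltonian and without noise, as a strategic version of the crowd model of Maury, Roudneff-Chupin and Santambrogio [18]. He left the existence of solutions open. With noise and a *given* bounded velocity, the constrained Fokker–Planck equation was solved by Mészáros and Santambrogio [19], and uniqueness for it was proved by Di Marino and Mészáros [7]. These are the closest earlier results. To our knowledge, there has been no existence theorem for the coupled system, with or without noise.

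Existence is known for a different, variational model, in which the pressure is added to the running cost. See Cardaliaguet, Mészáros and Santambrogio [4], and Mészáros and Silva [20] for the stationary second-order case. Lavenant and Santambrogio [16] proved that the pressure is bounded in the first-order quadratic version of that model.

The theories of weak solutions [23, 1] and of classical solutions [5, 8] for local couplings do not cover (1). In the saturated region, $-\Delta p=\operatorname{div}D_\xi H(x,Du)$, so $Dp$ is as singular as $Du$. The natural estimates put both in $L^2$ only, and so the coupling $Dp\cdot Du$ is a product of weakly convergent factors.

We now describe the game. An agent chooses a velocity $\alpha_t$, but is also displaced by the crowd:

$$
dX_t=\big(\alpha_t-Dp(X_t,t)\big)\,dt+\sqrt2\,dW_t. \tag{2}
$$

Taking $m$ and $p$ as given, the agent minimizes

$$
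\mathbb E\Big[\int_0^T \big(L(X_t,\alpha_t)+V(X_t,m(X_t,t))\big)\,dt+\Psi(X_T)\Big],\tag{3}
$$

where $L(x,\alpha)=\sup_\xi\{-\alpha\cdot\xi-H(x,\xi)\}$. The first equation in (1) is the Hamilton–Jacobi equation of this problem. The second says that $m$ is transported by the optimal trajectories.

Our method comes from the work of Gomes and Voskanyan [9] on soft congestion. They test the two equations so as to differentiate $\int u\,m^{-r}$. Because the equations run in opposite time directions, the terms in $Du\cdot Dm$ produced by the Laplacians cancel. The bounded function $u$ then supplies a coercive term that absorbs the drift, and an iteration in $r$ bounds $1/m$ for short times.

We use such mixed functionals in two ways.

- With negative powers of the density, flattened before saturation, they bound $1/m$. In our problem this works for every $T$.
- With the first power, that is, for $\int m\,\Phi(u-\zeta)$, the term $Dp\cdot Du$ cancels as well. This gives the compactness needed for existence. Combined with the bound on $1/m$, it also gives De Giorgi inequalities for $u$.

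Several other ideas are borrowed. For linear $\Phi$ and $\zeta=0$, the second computation is the basic identity of [15]. We also use the Hopf–Cole variable, as in [3], the time regularization of Landes [14], and the exponential test functions of Boccardo, Murat and Puel [2]. We treat the drift as Osada [22] and Seregin, Silvestre, Šverák and Zlatoš [25] treat divergence-free drifts that are derivatives of bounded or BMO functions, together with a variant of Moser's logarithmic estimate [21]. The continuity of $m$ is an analogue of a theorem of DiBenedetto and Gariepy [6] on elliptic–parabolic equations.

We do not address uniqueness, and we do not solve the problem without noise.

The paper is organized as follows. Section 2 contains the hypotheses and definitions, and Section 3 the basic identities. We bound $1/m$ and $p$ in Section 4. Sections 5 and 6 treat the regularity of $u$ and $m$, and complete the proof of Theorem 2. In Section 7, we show that weak solutions are equilibria. In Section 8, we construct them and prove Theorem 1.

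## 2. Assumptions

The first three assumptions suffice for existence. Assumptions 4 and 5 are used for the lower bound on the density, and Assumption 6 for the upper bound on the pressure.

**Assumption 1.** The functions $\Psi:\mathbb T^d\to\mathbb R$ and $V:\mathbb T^d\times[0,1]\to\mathbb R$ are $C^\infty$.

**Assumption 2.** The function $m_0$ is measurable, $0\le m_0\le1$, and $\bar m:=\int m_0\,dx\in(0,1)$.

**Assumption 3.** The Hamiltonian is $C^\infty$, convex in $\xi$, and $|D_\xi H(x,\xi)|\le C(1+|\xi|)$.

**Remark 1.** These assumptions give a constant $C_0\ge1$ such that

$$
|H-V|+|\xi\cdot D_\xi H-H+V|\le C_0(1+|\xi|^2). \tag{4}
$$

**Assumption 4.** There is $k_0\in(0,1)$ such that $m_0\ge k_0$.

**Assumption 5.** There are $a\ge0$ and $\gamma\in[1,2)$ such that
$$H(x,\xi)=\tfrac a2|\xi|^2+K(x,\xi),\qquad |D_\xi K(x,\xi)|\le C(1+|\xi|)^{\gamma-1}.$$

**Assumption 6.** Assumption 5 holds with $\gamma=1$.

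Let $\mathcal W$ be the set of functions $w\in L^\infty(Q)\cap L^2(0,T;H^1)$ such that $w_t=\operatorname{div}A+g$ for some $A\in L^2(Q;\mathbb R^d)$ and $g\in L^1(Q)$. By Lemma 1 below, $\mathcal W\subset C([0,T];L^2)$.

**Definition 1.** A *weak solution* of (1) is a triple with $u,m\in\mathcal W$ and $p\in L^2(0,T;H^1)$ that satisfies the two equations in the sense of distributions and the remaining conditions almost everywhere.

**Definition 2.** Given a weak solution, a *strategy* consists of a filtered probability space with a Brownian motion $W$, a progressively measurable process $\alpha$, and a continuous adapted solution $X$ of (2). We require that $X_0$ have density $m_0/\bar m$ and that
$$\int_0^T\big(|\alpha_t|^2+|Dp(X_t,t)|^2\big)\,dt<\infty\quad\text{a.s.}$$
The weak solution is a *Nash equilibrium* if (3) is minimized, among all strategies, by one for which $X_t$ has density $m(\cdot,t)/\bar m$ for every $t$.

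We will see in Section 7 that this definition does not depend on the Borel representatives of $Dp$ and $m$, and that every bounded feedback control defines a strategy.

Two standard tools are used repeatedly. The first is the parabolic Sobolev inequality [13, Ch. II]

$$
\iint|w|^{2+4/d}\le C\Big(\sup_t\int w^2+\iint|Dw|^2\Big)^{1+2/d},\tag{5}
$$

valid on $\mathbb T^d\times I$, with $C$ depending only on $d$ and on an upper bound for $|I|$.

The second is Stampacchia's lemma. Let $\psi\ge0$ be nonincreasing, let $s,\varepsilon>0$, and suppose that $(k'-k)^s\psi(k')\le B^s\psi(k)^{1+\varepsilon}$ for $k'>k\ge k_1$. Then $\psi(k)=0$ for $k\ge k_1+C(s,\varepsilon)B\,\psi(k_1)^{\varepsilon/s}$.

## 3. Identities for weak solutions

We start with a chain rule, which justifies all the computations that follow.

**Lemma 1.** *We have $\mathcal W\subset C([0,T];L^2)$. Let $w=(w_1,\dots,w_N)$, where $w_i\in\mathcal W$ and $\partial_tw_i=\operatorname{div}A_i+g_i$. Let $F\in C^2(\mathbb R^N)$ and $F_i=\partial_iF$. Then $F(w)\in\mathcal W$ and*

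$$
\partial_tF(w)=\sum_i\Big(\operatorname{div}\big(F_i(w)A_i\big)-A_i\cdot D\big(F_i(w)\big)+F_i(w)g_i\Big).
$$

*Proof.* Let a superscript $\delta$ denote mollification in $x$. If $w\in\mathcal W$, then $w^\delta$ is absolutely continuous in $t$ with values in $C^2(\mathbb T^d)$. The total variation of $t\mapsto\|w^\delta-w^{\delta'}\|_{L^2(\mathbb T^d)}^2$ is at most

$$
2\|A^\delta-A^{\delta'}\|_2\|Dw^\delta-Dw^{\delta'}\|_2+4\|w\|_\infty\|g^\delta-g^{\delta'}\|_1 .
$$

This tends to zero as $\delta,\delta'\to0$, and $w^\delta\to w$ in $L^2(Q)$. Hence $w^\delta$ is Cauchy in $C([0,T];L^2)$.

The formula holds for the mollified functions. Along a subsequence, $w^\delta_i\to w_i$ boundedly and a.e. Moreover, $Dw_i^\delta$ and $A_i^\delta$ converge in $L^2$, and $g_i^\delta$ converges in $L^1$. Thus every term passes to the limit. ∎

From now on, we write

$$
b=D_\xi H(x,Du),\qquad \ell=b\cdot Du-H(x,Du)+V(x,m),\qquad J=Dm+m\,Dp+m\,b .
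$$

Then $m_t=\operatorname{div}J$ and $|\ell|\le C_0(1+|Du|^2)$.

**Proposition 1.** *Let $u,m\in\mathcal W$ and $p\in L^2(0,T;H^1)$ solve the first two equations of (1). Let $\zeta\in\mathcal W$ with $\zeta_t\in L^2(Q)$, and put $v=u-\zeta$. Let $\Phi$ be $C^1$ and piecewise $C^2$, and let $\eta$ be smooth. Then, with $\Phi$ and its derivatives evaluated at $v$,*

$$
\begin{aligned}
\frac d{dt}\int m\Phi\eta={}&\int m\Phi''\,Du\cdot Dv\,\eta+\int\Phi'\,\big(J\cdot D\zeta-m\ell-m\zeta_t\big)\eta\\
&+\int m\Phi\,\eta_t+\int\big(m\Phi'Du-\Phi J\big)\cdot D\eta .
\end{aligned}\tag{6}
$$

*Proof.* For $\Phi\in C^2$, Lemma 1 shows that the left-hand side equals

$$
\int m\Phi\eta_t-\int J\cdot D(\Phi\eta)+\int Du\cdot D(m\Phi'\eta)+\int m\Phi'\eta\,(H+Dp\cdot Du-V-\zeta_t).
$$

Expand the gradients and use
$$-J\cdot Du+Dm\cdot Du+m(H+Dp\cdot Du-V)=-m\ell .$$
This gives (6). The general case follows by mollifying $\Phi$, since $Dv=0$ a.e. on each level set of $v$. ∎

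For a weak solution, $Dp=0$ a.e. on $\{m<1\}$, and $Dm=0$ a.e. on $\{m=1\}$. In particular,

$$
J=D\beta+mb,\qquad\text{where }\beta:=m+p. \tag{7}
$$

**Lemma 2.** *Let $(u,m,p)$ be a weak solution. Let $\varphi\in L^2(0,T;H^1)$ satisfy $\varphi\ge0$ and $\varphi(1-m)=0$. Then $\int J\cdot D\varphi\,dx=0$ for a.e. $t$.*

*Proof.* Let $0\le\chi\in C_c^\infty(0,T)$ and let $h>0$ be small. Since $m\le1$, and $m=1$ where $\varphi>0$,

$$
0\ge\frac1h\iint\chi(t)\,\varphi(t)\,\big(m(t\pm h)-m(t)\big)=-\iint\chi(t)\,D\varphi(t)\cdot\frac1h\int_t^{t\pm h}J(s)\,ds .
$$

Letting $h\to0$ with each sign gives $\iint\chi\,J\cdot D\varphi=0$. ∎

## 4. Estimates for the density and the pressure

In Sections 4–7, $(u,m,p)$ is a fixed weak solution. The positive constants $c$ and $C$ may depend on the data and on $\|u\|_\infty$, $\|Du\|_2$ and $\|Dp\|_2$.

The next proposition adapts the estimate of [9].

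**Proposition 2.** *Under Assumptions 1–5, there is $\kappa>0$ such that $m\ge\kappa$.*

*Proof.* Put $z=me^{au/2}$ and $q=D_\xi K(x,Du)$. Then
$$e^{au/2}J=Dz+\tfrac a2zDu+z(q+Dp).$$
By Lemma 1,

$$
z_t=\operatorname{div}\big(e^{au/2}J-\tfrac a2zDu\big)+\tfrac a2\big(Dz-e^{au/2}J\big)\cdot Du+\tfrac a2z\,(H+Dp\cdot Du-V).
$$

The terms in $|Du|^2$ and $Dp\cdot Du$ cancel, leaving

$$
z_t=\operatorname{div}\big(Dz+z(q+Dp)\big)+\rho z,\qquad \rho=\tfrac a2\,(K-q\cdot Du-V).
$$

By Assumption 5, and since $2\gamma-2\le\gamma$,

$$
|q|^2+|q||Du|+|\rho|\le C(1+|Du|)^\gamma. \tag{8}
$$

We now choose the two factors of the functional. The first is $\phi(s)=2-e^{2C_0(s-\|u\|_\infty)}$. It satisfies $1\le\phi(u)\le2$ and, by (4),

$$
\phi''(u)|Du|^2+\phi'(u)(H-V)\le-c|Du|^2+C. \tag{9}
$$

For the second, let $f(s)=1+(1-s)_+^3/s$ for $s>0$. This function is $C^2$ and convex, it equals $1$ for $s\ge1$, and
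$$f\ge c/s,\qquad s|f'|+s^2f''\le Cf.$$
Set $z_0=k_0e^{-a\|u\|_\infty/2}$. For $\delta>0$ and $r\ge2$, define

$$
y=f\Big(\frac{z+\delta}{z_0}\Big),\qquad G(z)=y^r .
$$

With constants independent of $\delta$ and $r$,

$$
z|G'|+z^2G''\le Cr^2G,\qquad G''|Dz|^2\ge2\,|Dy^{r/2}|^2. \tag{10}
$$

We have $z\ge z_0$ at $t=0$ and on $\{m=1\}$. Therefore $y=1$ at $t=0$, and $G=1$, $G'=G''=0$ a.e. on $\{Dp\neq0\}$.

We differentiate $\int\phi(u)G(z)$ using Lemma 1. The two equations contribute the term $\phi'G'Du\cdot Dz$ with opposite signs, so

$$
\begin{aligned}
\frac d{dt}\int\phi G={}&\int G\big(\phi''|Du|^2+\phi'(H-V)\big)+\int\phi'\,Dp\cdot Du\\
&-\int\phi G''\big(|Dz|^2+z\,q\cdot Dz\big)+\int zG'\big(\rho\phi-\phi'\,q\cdot Du\big).
\end{aligned}
$$

By (8)–(10) and Cauchy's inequality,

$$
\frac d{dt}\int\phi\,y^r+\int|Dy^{r/2}|^2\le\int y^r\big(Cr^2(1+|Du|)^\gamma-c|Du|^2\big)+C\int|Dp||Du| .
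$$

Since $\gamma<2$, the expression multiplying $y^r$ on the right is at most $Cr^\sigma$, where $\sigma=4/(2-\gamma)$. For $r=2$, Gronwall's inequality gives $\|y\|_{L^2(Q)}\le C$. For general $r$, we integrate in time and use $y\ge1$ to obtain

$$
\sup_t\int y^r+\iint|Dy^{r/2}|^2\le Cr^\sigma\iint y^r .
$$

By (5),
$$\|y\|_{L^{r(1+2/d)}(Q)}\le(Cr^\sigma)^{1/r}\|y\|_{L^r(Q)}.$$
Iterating with $r=2(1+2/d)^j$, $j\ge0$, yields $\|y\|_\infty\le C$ uniformly in $\delta$. Hence $z+\delta\ge c$, and we let $\delta\to0$. ∎

**Proposition 3.** *Under Assumptions 1–3 and 6, $p\in L^\infty(Q)$.*

*Proof.* For $k\ge a\|u\|_\infty$, let $\varphi_k=(p+au-k)_+$. Since $0\le\varphi_k\le p$, Lemma 2 applies. On $\{\varphi_k>0\}$, we have $J=D\varphi_k+D_\xi K$, and $D_\xi K$ is bounded. So, for a.e. $t$,

$$
\int|D\varphi_k|^2\,dx\le C\,|\{\varphi_k(\cdot,t)>0\}| .
$$

The exceptional set of times can be chosen independently of $k$, by taking rational $k$ first.

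Mass is conserved, so $|\{m(\cdot,t)=1\}|\le\bar m$. Thus $\varphi_k(\cdot,t)$ vanishes on a set of measure at least $1-\bar m$. The Sobolev–Poincaré inequality gives $\|\varphi_k\|_{L^s}\le C\|D\varphi_k\|_{L^2}$ for some $s>2$. Consequently,
$$(k'-k)^s|\{\varphi_{k'}>0\}|\le C|\{\varphi_k>0\}|^{s/2}\qquad\text{for }k'>k.$$
Stampacchia's lemma bounds $p+au$ from above, uniformly in $t$. ∎

## 5. Regularity of the value function

In this section and the next, Assumptions 1–6 hold. Thus $\kappa\le m\le1$ and $0\le\beta\le C$. These bounds turn (6) into a scale-invariant energy inequality.

Put $v=u-\Psi$. To include the terminal time in the argument, we set
$$v=0,\qquad m=m(\cdot,T),\qquad \beta=0,\qquad b=0\qquad\text{for }t>T.$$
Define
$$\mathcal L\eta=m\eta_t+\beta\Delta\eta-m\,b\cdot D\eta.$$
By (7), $\frac d{dt}\int m\eta=\int\mathcal L\eta$ for a.e. $t>0$.

**Lemma 3.** *There is $\lambda\ge1$ with the following property. Let $w=v$ or $w=-v$, let $\eta\ge0$ be smooth, and let $\Phi$ be as in Proposition 1, with $\Phi''(w)\ge\lambda|\Phi'(w)|$ on the support of $\eta$. Then, for a.e. $t>0$,*

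$$
\frac d{dt}\int m\Phi\eta\ge\frac\kappa2\int\Phi''|Dw|^2\eta-C\int\Phi''\eta-C\int|\Phi'|(1+|Dw|)|D\eta|+\int\Phi\,\mathcal L\eta , \tag{11}
$$

*where $\Phi$ and its derivatives are evaluated at $w$.*

*Proof.* By symmetry, we may take $w=v$. For $t>T$, the inequality is immediate. For $t<T$, we use (6) with $\zeta=\Psi$ and integrate by parts the two terms that contain $D\beta$:

$$
\begin{aligned}
\int\Phi'\eta\,D\beta\cdot D\Psi&=-\int\beta\big(\Phi''\eta\,Dv\cdot D\Psi+\Phi'D\eta\cdot D\Psi+\Phi'\eta\,\Delta\Psi\big),\\
-\int\Phi\,D\beta\cdot D\eta&=\int\beta\big(\Phi'Dv\cdot D\eta+\Phi\,\Delta\eta\big).
\end{aligned}
$$

The terms containing derivatives of $\eta$ are bounded below by the last two integrals in (11). The remaining integrand is at least

$$
\Big(\kappa\Phi''|Dv|^2-C\Phi''|Dv|-C|\Phi'|(1+|Dv|^2)\Big)\eta .
$$

We conclude by Cauchy's inequality, choosing $\lambda\ge4C/\kappa$. ∎

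Fix $x_0\in\mathbb T^d$ and $t_0\ge0$. Since the equation for $u$ is backward in time, we use the cylinders
$$Q_R=B_R(x_0)\times(t_0,t_0+R^2),\qquad R\le1/4.$$
Suprema, infima and oscillations are understood in the essential sense.

**Lemma 4.** *For $R\le1/8$,*

$$
\iint_{Q_R}\big(|Dv|^2+|b|^2\big)\le CR^d\big(\operatorname{osc}_{Q_{2R}}v+R\big)^2. \tag{12}
$$

*Moreover, there is $\varepsilon_0>0$ with the following property. Let $w=\pm v$, $|M|\le\|v\|_\infty$ and $R\le h\le1$. If $w\le M$ in $Q_R$ and*
$$|\{w>M-h\}\cap Q_R|\le\varepsilon_0|Q_R|,$$
*then $w\le M-h/2$ in $Q_{R/2}$.*

*Proof.* For $|k|\le\|v\|_\infty+1$, take $\Phi(s)=e^{\lambda(s-k)_+}-1-\lambda(s-k)_+$. Then $\Phi''\ge\lambda\Phi'$. On the range of $w$, the functions $\Phi$, $\Phi'$ and $\Phi''$ are comparable to $(s-k)_+^2$, $(s-k)_+$ and $\mathbf 1_{s>k}$, respectively.

Let $r<r'\le1/4$. Let $\chi$ be a cutoff that equals $1$ on $Q_r$, vanishes near the lateral boundary and the top of $Q_{r'}$, and satisfies $|D\chi|^2+|D^2\chi|+|\chi_t|\le C(r'-r)^{-2}$. Integrate (11), with $\eta=\chi^2$, from a time $t$ to the top of $Q_{r'}$. Since $|b|\le C(1+|Dw|)$ and $\Phi\le C(w-k)_+$, Cauchy's inequality gives

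$$
\sup_t\int(w-k)_+^2\chi^2+\iint\big|D\big((w-k)_+\chi\big)\big|^2\le\frac C{(r'-r)^2}\iint_{Q_{r'}}(w-k)_+^2+C\,|\{w>k\}\cap Q_{r'}| .
$$

Taking $w=v$ and $k=\inf_{Q_{2R}}v$ proves (12).

For the second statement, set
$$k_j=M-\tfrac h2(1+2^{-j}),\qquad R_j=\tfrac R2(1+2^{-j}),\qquad Y_j=R^{-d-2}|\{w>k_j\}\cap Q_{R_j}|.$$
With $k=k_j$, $r=R_{j+1}$ and $r'=R_j$, the right-hand side of the energy inequality is at most $C4^jh^2R^dY_j$, because $h\ge R$. By (5), $Y_{j+1}\le C^{j+1}Y_j^{1+2/d}$. Hence $Y_j\to0$ if $Y_0$ is small enough. ∎

It remains to verify the smallness condition. For this, we follow averages taken with respect to the moving measure $m\,dx$.

**Proposition 4.** *There is $\theta\in(0,1)$ such that, for every cylinder with $R\le1/8$,*

$$
\operatorname{osc}_{Q_R}v\le CR^\theta,\qquad \iint_{Q_R}|b|^2\le CR^{d+2\theta}. \tag{13}
$$

*In particular, $u$ is Hölder continuous in $\mathbb T^d\times[0,T]$.*

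*Proof.* Let $R\le1/16$ and $\omega=\operatorname{osc}_{Q_{2R}}v$. We claim that

$$
\operatorname{osc}_{Q_{R/2}}v\le(1-c)\,\omega+CR. \tag{14}
$$

Iterating (14) gives the first estimate in (13), and then (12) gives the second.

Set
$$U=B_R\times(t_0,t_0+2R^2),\qquad U^+=B_R\times(t_0+R^2,t_0+2R^2).$$
Choose $w=\pm v$ so that $w\le M-\omega/2$ on at least half of $U^+$, where $M=\sup_{Q_{2R}}w$. Let $\Lambda\ge4$ be a constant to be fixed, and put

$$
\omega'=\frac{\omega}{2+2\lambda\|v\|_\infty}\le\min\Big\{\frac\omega2,\frac1\lambda\Big\},\qquad h=e^{-\Lambda}\omega' .
$$

If $h<R$, then $\omega\le Ce^\Lambda R$, and (14) holds. So assume $h\ge R$. The constants below do not depend on $\Lambda$.

Let $g(s)=s-1-\log s$ for $0<s\le1$, and $g(s)=0$ for $s\ge1$. For $s\le M$, define

$$
\Phi(s)=g\Big(\frac{M-s+h}{\omega'}\Big),
$$

and write $\varphi=\Phi(w)$ in $Q_{2R}$. Where $\Phi>0$, we have $h\le M-s+h\le1/\lambda$, and
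$$\Phi''=(M-s+h)^{-2},\qquad 0\le\Phi'\le(M-s+h)^{-1}.$$
Therefore

$$
0\le\Phi\le\Lambda,\qquad \lambda\Phi'\le\Phi'',\qquad (\Phi')^2\le\Phi''\le R^{-2}.
$$

Moreover, $\varphi=0$ on at least half of $U^+$, and $\varphi\ge\Lambda-2$ where $w>M-h$.

*Step 1: the gradient of $\varphi$.* Use (11) with $\eta=\chi^2$, where $\chi$ is a standard cutoff that equals $1$ on $U$ and vanishes near the lateral boundary and the top of $Q_{2R}$. By (12), $\iint_{Q_{2R}}|b|^2\le CR^d$, and so $\iint|\mathcal L\eta|\le CR^d$. Hence

$$
\iint|D\varphi|^2\chi^2\le C\Lambda R^d+C\iint|D\varphi|\,\chi|D\chi| ,
$$

which implies

$$
\iint_U|D\varphi|^2\le C\Lambda R^d. \tag{15}
$$

*Step 2: the average of $\varphi$.* Now let $\eta=\eta(x)$ be a standard cutoff supported in $B_R$ and equal to $1$ on $B_{R/2}$. Put

$$
N(t)=\int m\eta,\qquad \bar\varphi(t)=\frac1{N(t)}\int m\varphi\eta .
$$

Since $m\ge\kappa$, we have $N\ge cR^d$. The probability density $m\eta/N$ is thus bounded by $CR^{-d}$. By Poincaré's inequality and (15),

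$$
\iint_U|\varphi-\bar\varphi|^2\le C\Lambda R^{d+2}. \tag{16}
$$

From (11) and $N'=\int\mathcal L\eta$, we get

$$
N\bar\varphi'\ge-CR^{d-2}-\frac CR\int_{B_R}|D\varphi|+\int(\varphi-\bar\varphi)\,\mathcal L\eta .
$$

By (12), $\|\mathcal L\eta\|_{L^2(U)}\le CR^{d/2-1}$. Dividing by $N$, integrating, and using (15) and (16), we obtain

$$
\bar\varphi(t)\le\bar\varphi(s)+C\sqrt\Lambda\qquad\text{for }t_0<t<s<t_0+2R^2 .
$$

*Step 3: conclusion.* Since $\varphi$ vanishes on half of $U^+$, (16) provides a time $s\in(t_0+R^2,t_0+2R^2)$ with $\bar\varphi(s)\le C\sqrt\Lambda$. Hence $\bar\varphi\le C\sqrt\Lambda$ on $(t_0,t_0+R^2)$. Using (16) again, $\iint_{Q_R}\varphi^2\le C\Lambda|Q_R|$. Therefore

$$
|\{w>M-h\}\cap Q_R|\le\frac{C\Lambda}{(\Lambda-2)^2}\,|Q_R| .
$$

Fix $\Lambda$ so large that this fraction is at most $\varepsilon_0$. Lemma 4 gives $w\le M-h/2$ in $Q_{R/2}$. Since $h$ is a fixed multiple of $\omega$, (14) follows. ∎

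## 6. Regularity of the density

We now use the cylinders $Q_r^-(Z)=B_r(x)\times(t-r^2,t)$, where $Z=(x,t)$. For $Z\in Q$, let $m_*(Z)$ be the limit of the essential infima of $m$ over shrinking neighborhoods of $Z$.

**Proposition 5.** *Let $Z_0=(x_0,t_0)\in Q$, and suppose that $m_*(Z_0)=1-3\delta$ with $\delta>0$. Then $m\le1-\delta$ a.e. in a neighborhood of $Z_0$.*

*Proof.* *Step 1.* We first show that

$$
\lim_{r\to0}\frac{|\{m>1-2\delta\}\cap Q_r^-(Z_0)|}{|Q_r^-(Z_0)|}=0. \tag{17}
$$

Let $\mathcal C_r=B_{2r}(x_0)\times(t_0-4r^2,t_0+4r^2)$. Let $w$ solve
$$w_t-\Delta w=\operatorname{div}(mb\,\mathbf 1_{\mathcal C_r}),\qquad w(\cdot,0)=0.$$
The gradient of the heat kernel is bounded by $C(|x|+\sqrt t)^{-d-1}$. By (13), the integral of $|b|\mathbf 1_{\mathcal C_r}$ over a cylinder of radius $s$ is at most $C\min\{s,r\}^{d+1+\theta}$. Summing over dyadic $s$ in Duhamel's formula gives $|w|\le Cr^\theta$.

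The function $y=m-w$ solves $y_t-\Delta y=\Delta p$ in $\mathcal C_r$. For small $r$, we have $m<1$, and hence $Dp=0$, a.e. on $\{y<1-\delta\}$. Let $\Theta$ be smooth, concave, and constant on $[1-\delta,\infty)$. Lemma 1 gives
$$(\partial_t-\Delta)\Theta(y)=-\Theta''(y)|Dy|^2\ge0\quad\text{in }\mathcal C_r.$$
By approximation,

$$
\tilde y=\min\{y,1-\delta\}-\inf_{\mathcal C_r}\min\{y,1-\delta\}
$$

is a nonnegative supersolution of the heat equation in $\mathcal C_r$. The infimum in this formula tends to $1-3\delta$ as $r\to0$.

Fix $\tau\in(0,1)$. By the weak Harnack inequality [21], the mean of $\tilde y$ over $B_r\times(t_0-r^2,t_0-\tau r^2)$ is at most $C_\tau$ times its infimum over $B_r\times(t_0-\tau r^2/2,t_0+r^2)$. The latter set is a neighborhood of $Z_0$, so this infimum tends to zero. On the other hand, $\tilde y\ge\delta/2$ on $\{m>1-2\delta\}$ for small $r$. The upper limit in (17) is therefore at most $\tau$, and $\tau$ is arbitrary.

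*Step 2.* For $0<k\le1-\delta$, the constraint and Proposition 3 give

$$
(\beta-k)_+=(m-k)_++p\le C_\delta\,(m-k)_+ .
$$

Let $\chi$ be a standard cutoff that equals $1$ on $Q^-_{r/2}(Z)$ and vanishes near the lateral boundary and the bottom of $Q_r^-(Z)$. We apply Lemma 1 to $(m-k)_+^2$, after smoothing as in Proposition 1, and Lemma 2 to $p\chi^2$. Adding the results,

$$
\frac12\frac d{dt}\int(m-k)_+^2\chi^2+\int(D\beta+mb)\cdot D\big((\beta-k)_+\chi^2\big)=\int(m-k)_+^2\chi\chi_t .
$$

Let $E(k,r)$ be the mean of $(\beta-k)_+^2$ over $Q_r^-(Z)$. By Cauchy's inequality and (13),

$$
\sup_t\int(\beta-k)_+^2\chi^2+\iint\big|D\big((\beta-k)_+\chi\big)\big|^2\le C_\delta\,r^d\big(E(k,r)+r^{2\theta}\big).
$$

Hence, by (5), for $k'>k$,

$$
E(k',r/2)\le C_\delta\,(k'-k)^{-4/d}\big(E(k,r)+r^{2\theta}\big)^{1+2/d}. \tag{18}
$$

Set
$$r_j=2^{-j}r,\qquad \delta_j=\delta(1-2^{-\theta})2^{-\theta j},\qquad k_j=1-2\delta+\sum_{i<j}\delta_i,$$
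so that $k_j\uparrow1-\delta$. Suppose that

$$
E(1-2\delta,r)<\varepsilon\delta_0^2,\qquad r^{2\theta}<\varepsilon\delta_0^2, \tag{19}
$$

where $\varepsilon>0$ is so small that $C_\delta(2\varepsilon)^{1+2/d}\le 2^{-2\theta}\varepsilon$. Then (18) gives $E(k_j,r_j)\le\varepsilon\delta_j^2$ for all $j$, by induction. Thus $\beta(Z)\le1-\delta$ whenever $Z$ is a parabolic Lebesgue point of $\beta$ at which (19) holds.

By (17) and the boundedness of $\beta$, (19) holds at $Z_0$ for some small $r$. By the continuity of $E$ with respect to the center, it holds for all $Z$ near $Z_0$. ∎

*Proof of Theorem 2.* The bounds on $1/m$ and $p$ and the Hölder continuity of $u$ are Propositions 2–4.

By Proposition 5, the set $O=\{m_*<1\}$ is open, and $p=0$ in $O$. There, (1) is an unconstrained system, and the standard interior argument applies. Let $Q_R\Subset O$, and let $\tilde u$ solve the backward heat equation in $Q_R$ with the boundary values of $u$. Since $|u-\tilde u|\le CR^\theta$, testing with $u-\tilde u$ gives

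$$
\iint_{Q_R}|D(u-\tilde u)|^2\le CR^\theta\iint_{Q_R}(1+|Du|^2).
$$

Campanato's iteration yields first $\iint_{Q_R}|Du|^2\le CR^{d+2-\theta/2}$, locally in $O$, and then the local Hölder continuity of $Du$. Hence $m$ solves a linear equation with locally bounded drift, and is locally Hölder continuous. Applying Schauder estimates alternately to the two equations shows that $u,m\in C^\infty(O)$. In particular, $m=m_*$ in $O$.

Outside $O$, we have $m_*=1$. Since $m_*\le m\le1$ a.e., it follows that $m=m_*$ a.e. in $Q$. Finally, $m_*$ is lower semicontinuous and at most $1$, so it is continuous at every point where it equals $1$. ∎

## 7. Nash equilibria

This section uses only Assumptions 1–3.

**Proposition 6.** *Every weak solution is a Nash equilibrium. More precisely, the cost (3) of any strategy equals*

$$
\frac1{\bar m}\int u(x,0)\,m_0\,dx+\mathbb E\int_0^T\big(L(X_t,\alpha_t)+\alpha_t\cdot Du+H(X_t,Du)\big)\,dt, \tag{20}
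$$

*where $Du$ is evaluated at $(X_t,t)$.*

*Proof.* Let $\mathbb W$ be the law of the Brownian motion on $\mathbb T^d$ with generator $\Delta$ and uniform initial distribution. The drift of a strategy is a.s. square integrable in time. So the law of $X$ is absolutely continuous with respect to $\mathbb W$, by the localized Girsanov theorem [17, Ch. 7]. In particular, the choice of Borel representatives does not matter.

Put
$$g=u_t+\Delta u=H+Dp\cdot Du-V\in L^1(Q),$$
and mollify in $x$ as in Lemma 1. Since $\mathbb W$ has uniform marginals, the random variables

$$
\int_0^T\big(|g^\delta-g|+|Du^\delta-Du|^2\big)(X_s,s)\,ds\qquad\text{and}\qquad(u^\delta-u)(X_t,t)
$$

tend to zero in $L^1(\mathbb W)$, for each fixed $t$. By absolute continuity, they tend to zero in probability under the strategy. We can therefore pass to the limit in Itô's formula for $u^\delta$. For each $t$, we find that $u(X_t,t)$ equals a.s.

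$$
Y_t:=u(X_0,0)+\int_0^t\big(H+\alpha_s\cdot Du-V\big)\,ds+\sqrt2\int_0^tDu\cdot dW_s .
$$

Thus $Y$ is continuous and bounded, and $Y_T=\Psi(X_T)$.

Now stop the local martingale, add the integral of $L+V$ to both sides, and take expectations. The function $L+V$ is bounded below, and $L+\alpha\cdot Du+H\ge0$. Monotone and dominated convergence allow us to remove the stopping time. This proves (20), with the value $+\infty$ allowed.

By convexity, the integrand in (20) vanishes when $\alpha_t=-b(X_t,t)$. It remains to find a strategy with this control and the required marginals.

The superposition principle [27, Theorem 2.5] states that a narrowly continuous probability solution of a Fokker–Planck equation, whose coefficients are integrable with respect to it, is the flow of marginals of a solution of the associated martingale problem. We apply it, after embedding the torus in a Euclidean space, to $m/\bar m$ and the drift $-b-Dp$. The resulting weak solution of (2) is a strategy, because $\iint m(|b|^2+|Dp|^2)<\infty$. ∎

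**Remark 2.** Every bounded nonanticipative function $\alpha'$ of the trajectory defines a strategy. Indeed, along the optimal strategy, $dY=-\ell\,dt+\sqrt2\,Du\cdot dW$. Itô's formula for $\cosh(2C_0Y)$ and (4) show that $\int Du\cdot dW$ is a BMO martingale. Hence so is $2^{-1/2}\int(\alpha'+b)\cdot dW$. The stochastic exponential of a BMO martingale is uniformly integrable [11, Theorem 2.3]. The corresponding equivalent change of measure replaces the control $-b$ by $\alpha'$.

## 8. Existence of solutions

We work under Assumptions 1–3. We truncate the Hamiltonian and replace the constraint by a stiff pressure law.

Let $\chi\in C_c^\infty(\mathbb R^d)$ equal $1$ on the unit ball, and set $H_n(x,\xi)=\chi(\xi/n)H(x,\xi)$. Extend $V$ continuously to all real $m$, as a function independent of $m$ on each side of $[0,1]$. After enlarging the constants, (4) and the growth bound in Assumption 3 hold for $H_n$, uniformly in $n$. Convexity is not used in this section or in Proposition 1. Let $m_0^n$ be mollifications of $m_0$ that converge to it.

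**Lemma 5.** *For each $n$, there are $N_n\ge n$ and $u_n,m_n\in\mathcal W$ with the following properties. With $p_n=N_n(m_n-1)_+^2$, the triple $(u_n,m_n,p_n)$ solves the first two equations of (1), with $H_n$ in place of $H$ and with data $\Psi$ and $m_0^n$. Moreover,*

$$
0\le m_n\le2,\qquad \|u_n\|_\infty\le\|\Psi\|_\infty+T\big(\|V\|_\infty+\|H(\cdot,0)\|_\infty\big).
$$

*Proof.* Fix $N\ge n$ and $q>d+2$. Put

$$
P(s)=N(s-1)_+^2,\qquad \tau(s)=\min\{s_+,2\},\qquad A(s)=1+\tau(s)P'(\tau(s)).
$$

Given $(\mu,\xi)\in C(\bar Q)\times C(\bar Q;\mathbb R^d)$, solve successively the linear problems

$$
\begin{aligned}
m_t-\operatorname{div}\big(A(\mu)Dm\big)&=\operatorname{div}\big(\tau(\mu)D_\xi H_n(x,\xi)\big),& m(\cdot,0)&=m_0^n,\\
-u_t-\Delta u+P'(\tau(m))\,Dm\cdot Du&=V(x,m)-H_n(x,\xi),& u(\cdot,T)&=\Psi .
\end{aligned}
$$

The functions $A$, $\tau$, $V$, $H_n$ and $D_\xi H_n$ are bounded, and $A\ge1$. Linear theory gives three estimates.

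- By the De Giorgi–Nash theorem [13, Ch. III], $\|m\|_{C^\vartheta(\bar Q)}\le C_1$, with $\vartheta>0$ and $C_1$ independent of $(\mu,\xi)$.
- If $\|\mu\|_{C^\vartheta}\le C_1$, then $A(\mu)$ has a fixed modulus of continuity. The $L^q$ estimate for divergence-form equations [12] bounds $\|Dm\|_{L^q(Q)}$.
- The drift in the second equation is then bounded in $L^q$, with $q>d+2$. So $u$ is bounded in $W^{2,1}_q$ [13, Ch. IV, §9], and $\|Du\|_{C^{\vartheta'}(\bar Q)}\le C_2$ for some $\vartheta'>0$.

Thus $(\mu,\xi)\mapsto(m,Du)$ maps the set
$$\{\|\mu\|_{C^\vartheta}\le C_1,\ \|\xi\|_{C^{\vartheta'}}\le C_2\}$$
into itself. This set is convex and compact in the uniform topology. The map is continuous, by these bounds and uniqueness for the linear problems. Schauder's theorem gives a fixed point.

At the fixed point, testing with $\min\{m,0\}$ shows that $m\ge0$. Next, let $B=\|D_\xi H_n\|_\infty$ and test with $(m-k)_+$, for $k\ge3/2$. Since $A\ge N$ on $[3/2,\infty)$,

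$$
\sup_t\int(m-k)_+^2+\iint|D(m-k)_+|^2\le\frac{CB^2}N\,|\{m>k\}| .
$$

By (5) and Stampacchia's lemma, $m\le3/2+CBN^{-1/2}$, with $C=C(d,T)$. Choose $N=N_n$ so large that $m\le2$. Then $\tau(m)=m$ and $A(m)Dm=Dm+m\,DP(m)$, which gives the required equations.

Finally, $H_n(x,Du)-H_n(x,0)$ can be written as a bounded drift term. The bound on $u$ follows from the maximum principle. ∎

Let $b_n$, $\ell_n$ and $J_n$ be defined as in Section 3, with $H_n$ in place of $H$. The constants below do not depend on $n$.

**Lemma 6.** *The sequences $u_n$, $m_n$ and $p_n$ are bounded in $L^2(0,T;H^1)$.*

*Proof.* Let $\lambda=4C_0$ and $\Phi(s)=\cosh(\lambda s)-1$, so that

$$
\Phi''-2C_0|\Phi'|\ge\lambda^2/2. \tag{21}
$$

Identity (6), with $\zeta=0$ and $\eta=1$, reads

$$
\frac d{dt}\int m_n\Phi(u_n)=\int m_n\big(\Phi''|Du_n|^2-\Phi'\ell_n\big).
$$

The pressure does not appear. Since $u_n$ is bounded, we get $\iint m_n|Du_n|^2\le C$. In particular, $\|m_nb_n\|_2\le C$.

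Test the Fokker–Planck equation with $\beta_n=\int_0^{m_n}A(s)\,ds$, where $A$ is the coefficient in Lemma 5. Since $A=1$ on $[0,1]$,

$$
\iint|D\beta_n|^2\le\tfrac12+\|m_nb_n\|_2\|D\beta_n\|_2 .
$$

We have $m_n\ge1$ wherever $Dp_n\ne0$, so $|Dm_n|+|Dp_n|\le|D\beta_n|$. This bounds $Dm_n$ and $Dp_n$ in $L^2$. Since $p_n(\cdot,t)$ vanishes on a set of measure at least $1-\bar m$, Poincaré's inequality bounds $p_n$ as well.

It also follows that $\iint|Dp_n||Du_n|\le\|Dp_n\|_2\|\sqrt{m_n}\,Du_n\|_2\le C$. The identity

$$
\frac d{dt}\int\Phi(u_n)=\int\Phi''|Du_n|^2+\int\Phi'\,(H_n-V+Dp_n\cdot Du_n),
$$

together with (4) and (21), now bounds $Du_n$ in $L^2$. ∎

By Lemma 6 and the equations, $J_n$ is bounded in $L^2(Q)$, and the time derivatives of $u_n$ and $m_n$ are bounded in $L^2(0,T;H^{-1})+L^1(Q)$. By the Aubin–Simon lemma [26], along a subsequence,

$$
u_n\to u,\quad m_n\to m\quad\text{boundedly and a.e.},
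$$

and $(u_n,m_n,p_n)\rightharpoonup(u,m,p)$ in $L^2(0,T;H^1)$. The main point is the strong convergence of $Du_n$.

**Proposition 7.** *We have $Du_n\to Du$ in $L^2(Q)$.*

*Proof.* For $j\ge1$, consider the Landes regularization

$$
\zeta^j(t)=e^{-j(T-t)}\Psi+j\int_t^Te^{-j(s-t)}u(s)\,ds .
$$

These functions are uniformly bounded and converge to $u$ in $L^2(0,T;H^1)$. They satisfy $\zeta^j(T)=\Psi$ and $\zeta^j_t=j(\zeta^j-u)$.

Put $v=u_n-\zeta^j$, and let $\Phi$ be as in Lemma 6. We write $\epsilon_{n,j}$ for any quantity such that $\limsup_{j}\limsup_{n}\epsilon_{n,j}\le0$.

*Step 1: convergence with the weight $m_n$.* Integrate (6) over $(0,T)$, with $\eta=1$. Since $\Phi\ge0$ and $v(T)=0$, the left-hand side is nonpositive. Using (21) and
$$|\ell_n|\le2C_0|Dv|^2+C(1+|D\zeta^j|^2),$$
we find

$$
\begin{aligned}
\frac{\lambda^2}2\iint m_n|Dv|^2\le{}&-\iint m_n\Phi''(v)\,D\zeta^j\cdot Dv+C\iint|\Phi'(v)|\,(1+|D\zeta^j|^2)\\
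&+\|J_n\|_2\,\|\Phi'(v)D\zeta^j\|_2+\iint m_n\Phi'(v)\,\zeta^j_t .
\end{aligned}\tag{22}
$$

Each term on the right is an $\epsilon_{n,j}$:

- As $n\to\infty$, the first converges to $-\iint m\Phi''(u-\zeta^j)D\zeta^j\cdot D(u-\zeta^j)$. This tends to zero as $j\to\infty$.
- In the second and third, $\|J_n\|_2\le C$, and dominated convergence replaces $v$ by $u-\zeta^j$. As $j\to\infty$, $\Phi'(u-\zeta^j)\to0$ boundedly and in measure, while $|D\zeta^j|^2$ converges in $L^1$.
- The last converges, as $n\to\infty$, to $-j\iint m\,(u-\zeta^j)\,\Phi'(u-\zeta^j)$, which is nonpositive.

It follows that $\sqrt{m_n}\,D(u_n-u)\to0$ in $L^2$. Since $m_n\ge1$ wherever $Dp_n\neq0$,

$$
\|Dp_n\cdot D(u_n-u)\|_1\to0. \tag{23}
$$

*Step 2: removing the weight.* By Lemma 1,

$$
\frac d{dt}\int\Phi(v)=\int\Phi''(v)\,Du_n\cdot Dv+\int\Phi'(v)\big(H_n-V+Dp_n\cdot Du_n-\zeta^j_t\big).
$$

By (23), the pressure term satisfies

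$$
\iint|\Phi'(v)|\,|Dp_n\cdot Du_n|\le C\|Dp_n\cdot D(u_n-u)\|_1+\|Dp_n\|_2\|\Phi'(v)Du\|_2=\epsilon_{n,j}.
$$

The other terms are treated as in (22), with $1$ in place of $m_n$ and $V-H_n$ in place of $\ell_n$. Hence $\iint|D(u_n-\zeta^j)|^2\le\epsilon_{n,j}$, and the result follows. ∎

*Proof of Theorem 1.* By Proposition 7 and Vitali's theorem,
$$H_n(x,Du_n)\to H(x,Du)\ \text{ in }L^1,\qquad m_nb_n\to m\,D_\xi H(x,Du)\ \text{ in }L^2.$$
Moreover, $Dp_n\cdot Du_n\rightharpoonup Dp\cdot Du$ in $L^1$, $m_nDp_n\rightharpoonup m\,Dp$ in $L^2$, and $V(x,m_n)\to V(x,m)$ boundedly.

We can therefore pass to the limit in both equations, and $u,m\in\mathcal W$. Using test functions that do not vanish at $t=T$ and $t=0$, respectively, we recover the terminal and initial conditions.

It remains to check the constraint. Clearly, $m\ge0$ and $p\ge0$. Since $(m_n-1)_+^2=p_n/N_n\to0$ in $L^2$, we have $m\le1$. Finally, $p_n(1-m_n)_+=0$, where the first factor converges weakly in $L^2$ and the second strongly. Hence $p(1-m)=0$.

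Thus $(u,m,p)$ is a weak solution of (1). By Proposition 6, every weak solution is a Nash equilibrium. ∎

## References

[1] Y. Achdou and A. Porretta, *Mean field games with congestion*, Ann. Inst. H. Poincaré Anal. Non Linéaire 35 (2018).

[2] L. Boccardo, F. Murat and J.-P. Puel, *Existence results for some quasilinear parabolic equations*, Nonlinear Anal. 13 (1989).

[3] P. Cardaliaguet, J.-M. Lasry, P.-L. Lions and A. Porretta, *Long time average of mean field games*, Netw. Heterog. Media 7 (2012).

[4] P. Cardaliaguet, A. R. Mészáros and F. Santambrogio, *First order mean field games with density constraints: pressure equals price*, SIAM J. Control Optim. 54 (2016).

[5] M. Cirant and A. Goffi, *Maximal $L^q$-regularity for parabolic Hamilton–Jacobi equations and applications to mean field games*, Ann. PDE 7 (2021).

[6] E. DiBenedetto and R. Gariepy, *Local behavior of solutions of an elliptic-parabolic equation*, Arch. Ration. Mech. Anal. 97 (1987).

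[7] S. Di Marino and A. R. Mészáros, *Uniqueness issues for evolution equations with density constraints*, Math. Models Methods Appl. Sci. 26 (2016).

[8] A. Goffi, *Quantitative maximal $L^2$-regularity for viscous Hamilton–Jacobi PDEs in 2D and mean field games*, arXiv:2603.09515 (2026).

[9] D. A. Gomes and V. K. Voskanyan, *Short-time existence of solutions for mean-field games with congestion*, J. Lond. Math. Soc. 92 (2015).

[10] M. Huang, R. P. Malhamé and P. E. Caines, *Large population stochastic dynamic games: closed-loop McKean–Vlasov systems and the Nash certainty equivalence principle*, Commun. Inf. Syst. 6 (2006).

[11] N. Kazamaki, *Continuous Exponential Martingales and BMO*, Lecture Notes in Math. 1579, Springer, 1994.

[12] N. V. Krylov, *Parabolic and elliptic equations with VMO coefficients*, Comm. Partial Differential Equations 32 (2007).

[13] O. A. Ladyženskaja, V. A. Solonnikov and N. N. Ural'ceva, *Linear and Quasilinear Equations of Parabolic Type*, Amer. Math. Soc., 1968.

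[14] R. Landes, *On the existence of weak solutions for quasilinear parabolic initial-boundary value problems*, Proc. Roy. Soc. Edinburgh Sect. A 89 (1981).

[15] J.-M. Lasry and P.-L. Lions, *Mean field games*, Jpn. J. Math. 2 (2007).

[16] H. Lavenant and F. Santambrogio, *New estimates on the regularity of the pressure in density-constrained mean field games*, J. Lond. Math. Soc. 100 (2019).

[17] R. S. Liptser and A. N. Shiryaev, *Statistics of Random Processes I*, 2nd ed., Springer, 2001.

[18] B. Maury, A. Roudneff-Chupin and F. Santambrogio, *A macroscopic crowd motion model of gradient flow type*, Math. Models Methods Appl. Sci. 20 (2010).

[19] A. R. Mészáros and F. Santambrogio, *Advection-diffusion equations with density constraints*, Anal. PDE 9 (2016).

[20] A. R. Mészáros and F. J. Silva, *A variational approach to second order mean field games with density constraints: the stationary case*, J. Math. Pures Appl. 104 (2015).

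[21] J. Moser, *A Harnack inequality for parabolic differential equations*, Comm. Pure Appl. Math. 17 (1964).

[22] H. Osada, *Diffusion processes with generators of generalized divergence form*, J. Math. Kyoto Univ. 27 (1987).

[23] A. Porretta, *Weak solutions to Fokker–Planck equations and mean field games*, Arch. Ration. Mech. Anal. 216 (2015).

[24] F. Santambrogio, *A modest proposal for MFG with density constraints*, Netw. Heterog. Media 7 (2012).

[25] G. Seregin, L. Silvestre, V. Šverák and A. Zlatoš, *On divergence-free drifts*, J. Differential Equations 252 (2012).

[26] J. Simon, *Compact sets in the space $L^p(0,T;B)$*, Ann. Mat. Pura Appl. 146 (1987).

[27] D. Trevisan, *Well-posedness of multidimensional diffusion processes with weakly differentiable coefficients*, Electron. J. Probab. 21 (2016).
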